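\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\co}{\mathcal O}
\newcommand{\cu}{\mathcal U}
\newcommand{\cv}{\mathcal V}
\newcommand{\cw}{\mathcal W}
\newcommand{\cb}{\mathcal B}
\newcommand{\ck}{\mathcal K}
\newcommand{\cm}{\mathcal M}
\newcommand{\cp}{\mathcal P}
\newcommand{\cq}{\mathcal Q}
\newcommand{\cs}{\mathcal S}
\newcommand{\cx}{\mathcal X}
\newcommand{\bw}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Sym}{Sym}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\begin{document}
\title[Projected Paracanonical Curves]{Secants of Elliptic Curves and
Syzygies of Projected Paracanonical Curves}
\author{Claude}
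\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

The subject of this paper is the minimal free resolution of a general
nonspecial curve of genus $g$ and degree less than $2g-2$. Let $C$ be a
smooth curve, let $L$ be a line bundle of degree $g+r$ with $H^1(L)=0$,
and let $b_{p,q}$ be the dimension of the Koszul cohomology group
$K_{p,q}(C,L)$. The resolution of the section ring of $L$ is called
\emph{natural} if $b_{p,1}\,b_{p-1,2}=0$ for every $p$. In that case
all the Betti numbers are determined by $g$ and $r$.

The curves we study are projections of paracanonical curves. Fix
$\ell\ge2$, and take a general pair $(C,\eta)$ with $\eta$ a line bundle
of order $\ell$. Let $D$ be a general effective divisor of degree
$g-r-2$, and put $L=\omega_C\otimes\eta(-D)$. For every even $r\ge6$ and
every level $\ell$ we prove the following.
\begin{enumerate}
\item If $g=r+3$ or $g=r+4$, the resolution is natural
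(Theorem~\ref{natural}).
\item If $g\ge r+3$, then $K_{p,1}(C,L)=0$ for all $p\ge r/2-1$. This is
sharp for $g\le r+6$ (Theorem~\ref{strand}).
\end{enumerate}
Both statements also hold for a general line bundle of degree $g+r$. In
particular, for $g\ge9$ we obtain the whole Betti table of a general
curve of degree $2g-3$ when $g$ is odd, and of degree $2g-4$ when $g$ is
even.

When $D=0$, naturality is the Prym--Green conjecture. We do not settle
that conjecture in even genus. There our method gives only an upper
bound for the one Betti number in question (Proposition~\ref{pg}).

The proofs specialize $C$ to an elliptic curve with $g-1$ secant lines.
Syzygies then become sections of a vector bundle on an elliptic curve.
We choose about half of the secants to join points that differ by a fixed
point of order two. This filters the bundle by pieces whose sections can
be counted from their slopes.

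\subsection{Previous Results}

The Hilbert function of a general nonspecial curve was found by Ballico
and Ellia \cite{BE}. For Betti numbers in large degree see Lee, Li and
Park \cite{LLP}. The Prym--Green conjecture is due to Farkas and Ludwig
\cite{FLu} in level two, and to Chiodo, Eisenbud, Farkas and Schreyer
\cite{CEFS} in general. Farkas and Kemeny proved it in odd genus
\cite{FK1,FK2}. In even genus it has been verified by computer in
finitely many cases, most recently for $20\le g\le30$ in level two by
Payne and Willwacher \cite{PW}. It fails in genus $8$ and level two
\cite{CFVV}.

For $g=r+3$, projecting the curves of Farkas and Kemeny gives every
vanishing needed for naturality except that of $K_{r/2-1,1}$. For a
general line bundle, statements (1) and (2) would follow from the
Prym--Green conjecture in the even genera $r+2$ and $r+4$. We prove them
unconditionally.

Several of our tools come from earlier work. The description of syzygies
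on symmetric products goes back to Voisin \cite{V}. The calculation in
Section~\ref{forms} is a relative form of the vanishing theorem for Koszul
modules of Aprodu, Farkas, Papadima, Raicu and Weyman
\cite{AFPRW1,AFPRW2}. Degenerations to elliptic curves were applied to
syzygies by Farkas and Kemeny \cite{FK2} and by Farkas and Larson
\cite{FLa}. The limits of torsion bundles that we use are of the kind
constructed by Jarvis \cite{J} and by Caporaso, Casagrande and Cornalba
\cite{CCC}.

\subsection{Overview}

Section~\ref{koszul} reduces the problem to bounding the kernels of two
Koszul differentials, and Section~\ref{curves} introduces the degenerate
curves. In Section~\ref{picard} we turn elements of those kernels into
relations among skew-symmetric forms, and in Section~\ref{forms} we
compute such relations. The secants are chosen in Section~\ref{secants},
and the theorems are deduced in Section~\ref{results}.

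\subsection{Notation and Conventions}

We work over $\mathbb C$. For $V=H^0(C,L)$, the group $K_{p,q}(C,L)$ is
the part of degree $p+q$ of
$\operatorname{Tor}_p^{\Sym V}(\bigoplus_iH^0(L^i),\mathbb C)$. By a
\emph{general projected curve} of type $(g,r,\ell)$, where $g\ge r+2$, we
mean a pair $(C,\omega_C\otimes\eta(-D))$ as above. The triples
$(C,\eta,D)$ form an irreducible family. Projective bundles and
Grassmannians parametrize subspaces, and pullbacks from the base are
omitted from the notation.

We use the following facts about an elliptic curve \cite{A}. Tensor
products and Schur functors of semistable bundles are semistable. A
semistable bundle of negative slope has no sections, and one of positive
slope has $h^0$ equal to its degree. A semistable bundle of slope one
admits nonzero maps to only finitely many line bundles of degree one,
since each of these is a Jordan--H\"older factor.

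\section{Koszul Cohomology}\label{koszul}

\subsection{The Dual Cycles}

It is convenient to work with a group that is simply the kernel of a
linear map.

\begin{defn}
For a nodal curve $X$, a line bundle $L$ on $X$, and $V=H^0(X,L)$, let
$Z_n(X,L)$ be the kernel of the Koszul differential
\[
\bw^nV\otimes H^0(\omega_X)\longrightarrow
\bw^{n-1}V\otimes H^0(\omega_X\otimes L).
\]
\end{defn}

The next proposition is standard (cf.\ \cite{G}).

\begin{proposition}\label{standard}
Let $C$ be a smooth curve of genus $g$, and let $L$ be globally generated,
with $H^1(L)=0$ and $h^0(L)=r+1\ge2$.
\begin{enumerate}
\item $b_{p,q}=0$ if $q\ge3$, and $b_{p,0}=0$ if $p\ge1$.
\item $b_{p,2}=\dim Z_{r-1-p}(C,L)$ for $0\le p\le r-1$.
\item For $1\le p\le r$,
\[
b_{p,1}-b_{p-1,2}=p\binom rp\left(\frac{r-p}{p+1}-\frac gr\right).
\]
\item Let $1\le p\le r-1$. If $b_{p,1}=0$ then $b_{p+1,1}=0$, and if
$b_{p,2}=0$ then $b_{p-1,2}=0$.
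\end{enumerate}
\end{proposition}

\begin{proof}
Let $M$ be the kernel of $V\otimes\co_C\to L$. The group $K_{p,q}$ is the
cokernel, on global sections, of the surjection in
\[
0\to\bw^{p+1}M\otimes L^{q-1}\to\bw^{p+1}V\otimes L^{q-1}\to
\bw^pM\otimes L^q\to0.
\]
We have $K_{p,0}=H^0(\bw^pM)=0$ for $p\ge1$, and
$K_{p,q}=H^1(\bw^{p+1}M\otimes L^{q-1})$ for $q\ge2$. When $q\ge3$ the
latter is a quotient of $\bw^{p+2}V\otimes H^1(L^{q-2})=0$. This proves
(1). Since $(\bw^{p+1}M\otimes L)^*\cong\bw^{r-1-p}M$ and
$Z_n=H^0(\bw^nM\otimes\omega_C)$, Serre duality gives (2). The left side
of (3) equals $\chi(\bw^pM\otimes L)-\binom{r+1}{p+1}$, and Riemann--Roch
gives the formula.

The first part of (4) follows from the minimality of the resolution. For
the second, contraction with an element of $V^*$ maps $Z_{n+1}$ to $Z_n$,
and a nonzero element has some nonzero contraction.
\end{proof}

\subsection{The Two Critical Groups}

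Suppose that $r=2k-2$ with $k\ge4$. Then Proposition~\ref{standard} gives
\begin{equation}\label{critical}
b_{k-2,1}=\dim Z_k-(g-2k)\binom{2k-3}{k},\qquad
b_{k-4,2}=\dim Z_{k+1}.
\end{equation}
If both numbers vanish, the resolution is natural. So all that we need
are upper bounds for the dimensions of $Z_k$ and $Z_{k+1}$.

\section{Secant Curves}\label{curves}

\subsection{Line Bundles on Secant Curves}

Fix an elliptic curve $E$ for the rest of the paper.

\begin{defn}
Let $a_1,b_1,\dots,a_{g-1},b_{g-1}$ be distinct points of $E$. The
associated \emph{secant curve} is the nodal curve $X$ of genus $g$
obtained by attaching, for each $j$, a smooth rational curve $R_j$ to $E$
at $a_j$ and $b_j$. A \emph{secant bundle} is a line bundle $L$ on $X$
that has degree one on every $R_j$ and whose restriction $L_0$ to $E$ has
degree at least three.
\end{defn}

For a secant bundle, the exact sequence
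\[
0\to\bigoplus_j\co_{R_j}(-1)\to L\to L_0\to0
\]
shows that $H^0(X,L)=H^0(E,L_0)$ and $H^1(X,L)=0$. The bundle $L$ is
globally generated, and it maps $R_j$ onto the secant line through $a_j$
and $b_j$. It has positive degree on every component, so
$H^1(\omega_X\otimes L)=0$ as well.

\subsection{Limits of Torsion Bundles}

Every secant curve carries a limit of torsion bundles of each order. This
is a special case of the constructions in \cite{J,CCC}, and we include the
short argument.

\begin{proposition}\label{root}
Let $X$ be a secant curve and let $\ell\ge2$. There are a smoothing $\cx$
of $X$ over a disc and a line bundle $\eta$ on $\cx$ such that $\eta$ has
degree one on every $R_j$ and order exactly $\ell$ on the smooth fibres.
\end{proposition}

\begin{proof}
Choose the smoothing to have local equation $xy=t^{\ell-1}$ at each $a_j$
and $xy=t$ at each $b_j$, where $x$ restricts to a coordinate on $E$. The
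divisor $cR_j$ is Cartier exactly when $\ell-1$ divides $c$. The divisor
$(\ell-1)R_j$ has local equations $x$ at $a_j$ and $x^{\ell-1}$ at $b_j$.
It therefore has degree $\ell$ on $E$, and degree $-\ell$ on $R_j$.

Put $\Delta=(\ell-1)\sum R_j$. The degree of $\co(-\Delta)$ on every
component of $X$ is divisible by $\ell$, and $\Pic^0(X)$ is a divisible
group. So $\co(-\Delta)|_X$ has an $\ell$th root. Multiplication by $\ell$
is \'etale on the relative Picard space, so after shrinking the disc this
root extends to an $\ell$th root $\eta$ of $\co(-\Delta)$. It has degree
one on each $R_j$.

Let $\ell'$ be the order of $\eta$ on the smooth fibres, a divisor of
$\ell$. Then $\eta^{\ell'}\cong\co(\Delta')$ for a Cartier divisor
$\Delta'$ supported on $X$. After subtracting a multiple of $X$, we may
assume that $\Delta'$ is supported on the $R_j$. Its degree on $R_j$ is
then a multiple of $\ell$. That degree is $\ell'$, so $\ell'=\ell$.
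\end{proof}

\begin{corollary}\label{special}
Let $X$ be a secant curve of genus $g\ge r+2$, with $r\ge2$. Suppose that
$\dim Z_n(X,L)\le z$ for all secant bundles $L$ with $\deg L_0=r+1$. If
$g>r+2$, finitely many $L_0$ may be excepted. Then $\dim Z_n\le z$ for a
general projected curve of type $(g,r,\ell)$, and also for a general line
bundle of degree $g+r$ on a general curve of genus $g$. In both cases the
line bundle is nonspecial and globally generated.
\end{corollary}

\begin{proof}
Take $\cx$ and $\eta$ from Proposition~\ref{root}. The bundle
$\omega_X\otimes\eta$ has degree one on each $R_j$ and degree $g-1$ on
$E$. Let $D$ be a sum of $g-r-2$ sections of $\cx$ through general points
of $E$. Then $L=\omega\otimes\eta(-D)$ restricts to a secant bundle on
$X$, and $L_0$ is general if $D\ne0$.

Near the central fibre, $L$ is nonspecial and globally generated on the
fibres, and the spaces $H^0(L)$, $H^0(\omega)$ and $H^0(\omega\otimes L)$
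form vector bundles. So $\dim Z_n$ is upper semicontinuous. The statement
follows, since the space of triples $(C,\eta,D)$ and the universal Picard
variety are both irreducible.
\end{proof}

\section{Syzygies and the Picard Bundle}\label{picard}

\subsection{The Picard Bundle}

Fix $n\ge3$ and put $J=\Pic^n(E)$. Let $\cp$ be the Poincar\'e bundle on
$E\times J$ that is trivial over the origin of $E$. Its restriction
$\cp_x$ to $\{x\}\times J$ has degree zero, and $x\mapsto\cp_x$ is an
isomorphism of groups $E\to\Pic^0(J)$. The direct image $\cu$ of $\cp$ on
$J$ is stable, of rank $n$ and degree $-1$ (see \cite{A,Mu}).

The projective bundle $\mathbb P(\cu)$ is the symmetric product $E^{(n)}$.
The divisors that contain $x$ form a hypersurface $H_x$ in it. This is the
zero locus of the section $s\mapsto s(x)$ of $\co(1)\otimes\cp_x$.

For a line bundle $A$ on $E$, let $N_A$ be the determinant of the
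tautological bundle on $E^{(n)}$ whose fibre at $\xi$ is $H^0(A|_\xi)$.
Evaluation embeds $\bw^nH^0(A)$ in $H^0(N_A)$. We have
$N_{A(-x)}=N_A(-H_x)$. The tautological bundle of $\omega_E=\co_E$ is the
cotangent bundle of $E^{(n)}$, so $N_{\co_E}=\co(-n)\otimes\det\cu^*$.
Hence for $L_0=\co_E(\sum x_i)$,
\begin{equation}\label{theta}
N_{L_0}=\co(\deg L_0-n)\otimes\Theta,\qquad
\Theta=\det\cu^*\otimes\bigotimes_i\cp_{x_i}.
\end{equation}
The assignment $L_0\mapsto\Theta$ is a bijection from the line bundles of
a given degree on $E$ onto $\Pic^1(J)$.

\subsection{Systems of Forms}

\begin{defn}
A \emph{system of forms} is a vector bundle $\cw$ on $J$ together with a
homomorphism $\cw\to\bw^2\cu^*$, which need not be injective. For $m\ge0$,
its \emph{bundle of relations} $\cb_m(\cw)$ is the kernel of the map
\[
\cw\otimes S^m\cu^*\to S^{m+1}\cu^*\otimes\cu^*
\]
that sends $w\otimes f$ to the function $(s,u)\mapsto f(s)w(s,u)$.
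\end{defn}

A pair of points $a,b$ of $E$ gives a line bundle
$\lambda_{ab}=(\cp_a\otimes\cp_b)^{-1}$ of degree zero, and a form
\[
w_{ab}:\lambda_{ab}\to\bw^2\cu^*,\qquad w_{ab}(s,u)=s(a)u(b)-s(b)u(a).
\]
So a secant curve $X$ determines a system of forms
$\cw_X=\bigoplus_j\lambda_{a_jb_j}$.

\begin{proposition}\label{inject}
Let $L$ be a secant bundle on $X$, and suppose that $m=\deg L_0-n-2\ge0$.
Then there is an injective linear map
\[
Z_n(X,L)\to H^0(J,\cb_m(\cw_X)\otimes\Theta).
\]
\end{proposition}

\begin{proof}
Choose a basis $\omega_0,\dots,\omega_{g-1}$ of $H^0(\omega_X)$ as
follows. The form $\omega_0$ is holomorphic on $E$ and zero on all the
$R_i$. For $j\ge1$, the form $\omega_j$ is zero on the $R_i$ with
$i\ne j$, and its only poles on $E$ are at $a_j$ and $b_j$, with residues
$1$ and $-1$.

Let $\gamma=\sum\alpha_j\otimes\omega_j$ belong to $Z_n(X,L)$. Regard each
$\alpha_j\in\bw^nV$ as an alternating section of $L^{\boxtimes n}$. The
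cycle condition is
\begin{equation}\label{cycle}
\sum_{j=0}^{g-1}\alpha_j(x_1,\dots,x_n)\,\omega_j(x_1)=0.
\end{equation}
For $x_1$ on $R_j$ only the $j$th term survives. So the contraction of
$\alpha_j$ with evaluation at any point of $R_j$ is zero, and
$\alpha_j\in\bw^nH^0(L_0(-a_j-b_j))$. By \eqref{theta}, the corresponding
section of $N_{L_0}$ factors as
\[
\alpha_j(s)=f_j(s)\,s(a_j)\,s(b_j),\qquad
f_j\in H^0(J,\lambda_{a_jb_j}\otimes S^m\cu^*\otimes\Theta).
\]
If $f_1,\dots,f_{g-1}$ are all zero, then \eqref{cycle} gives
$\alpha_0=0$. Thus $\gamma\mapsto(f_j)$ is injective.

It remains to see that $(f_j)$ is a relation. Let $s$ be a general section
of a line bundle $A$ of degree $n$. Its zeros $x_1,\dots,x_n$ are
distinct, and none is an $a_j$ or a $b_j$. By \eqref{cycle} and
antisymmetry, the form $\omega=\sum\alpha_j(s)\omega_j$ on $E$ vanishes at
every $x_i$. Hence, for any $u\in H^0(A)$, the form $(u/s)\omega$ has
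poles only at the $a_j$ and $b_j$. The residue theorem gives
\[
0=\sum_{j\ge1}\alpha_j(s)
\left(\frac{u(a_j)}{s(a_j)}-\frac{u(b_j)}{s(b_j)}\right)
=-\sum_{j\ge1}f_j(s)\,w_{a_jb_j}(s,u).\qedhere
\]
\end{proof}

\section{Relations among Skew Forms}\label{forms}

\subsection{A Calculation on the Grassmannian}

Let $p:G\to J$ be the bundle of two-dimensional subspaces of $\cu$. Its
points are the pencils of degree $n$ on $E$. Let $\cs$ be the tautological
subbundle, and let $\co(1)=\det\cs^*$. Fix $m$ with $0\le m\le n-3$, and
put
\[
\cm_i=p_*\bigl(S^m\cs^*(i)\bigr).
\]
This is zero for $i<0$. For $i\ge0$ it is the Schur functor
$S_{(m+i,i)}\cu^*$, so it is semistable of slope $(m+2i)/n$.

A system of forms gives a map $\cw\to\co(1)$ on $G$, and hence
multiplication maps $\cw\otimes\cm_{i-1}\to\cm_i$. We say that $\cw$ has
\emph{no isotropic pencil} if $\cw\to\co(1)$ is surjective.

\begin{proposition}\label{bott}
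Let $\cw$ be a system of forms of rank $2n-2$ with no isotropic pencil.
Put $c=n-3-m$, and let $\cq$ be the cokernel of
$\cw\otimes\cm_{c-1}\to\cm_c$. Then
\[
\cb_m(\cw)\cong\cq^*\otimes\det\cw\otimes(\det\cu)^2.
\]
In particular,
$\cb_{n-3}(\cw)\cong S^{n-3}\cu\otimes\det\cw\otimes(\det\cu)^2$.
\end{proposition}

\begin{proof}
The Koszul complex of $\cw\to\co(1)$, tensored with $S^m\cs^*(1)$, is an
exact complex with terms
\[
C_i=\bw^i\cw\otimes S^m\cs^*(1-i),\qquad 0\le i\le2n-2.
\]
We apply Bott's theorem \cite[Corollary 4.1.9]{W}. It says that
$S^m\cs^*(j)$ has no direct images if the sequence
\[
(m+j+n-1,\ j+n-2,\ n-3,\dots,1,0)
\]
has a repeated entry. Otherwise it has exactly one, in degree equal to the
number of pairs of entries that are in increasing order. Since $m\le n-3$,
there is a repeated entry whenever $-(m+n)<j<0$. For $j\ge0$ the direct
image is $\cm_j$, in degree zero. For $j\le-(m+n)$ it lies in the top
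degree $2n-4$. As $\omega_{G/J}=\co(-n)\otimes(\det\cu)^{-2}$, Serre
duality gives
\[
R^{2n-4}p_*\bigl(S^m\cs^*(j)\bigr)=\cm_{-j-m-n}^*\otimes(\det\cu)^2.
\]

The spectral sequence of the direct images of $C_\bullet$ therefore has
two rows, and it converges to zero. The bottom row consists of the single
map $\cw\otimes S^m\cu^*\to\cm_1$. Since $\cm_1$ embeds in
$S^{m+1}\cu^*\otimes\cu^*$, the kernel of this map is $\cb_m(\cw)$. The
only differential that can reach it comes from the kernel of
\[
R^{2n-4}p_*C_{2n-2}\to R^{2n-4}p_*C_{2n-3},
\]
and that differential must be an isomorphism. The displayed map is the
transpose of $\cw\otimes\cm_{c-1}\to\cm_c$, tensored with
$\det\cw\otimes(\det\cu)^2$.
\end{proof}

\subsection{Restriction to a Hyperplane}

For a vector space $U$, write $M_i(U)$ for the space of sections of
$S^m\cs^*(i)$ on the Grassmannian of planes in $U$.

\begin{lemma}\label{restrict}
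Let $\dim U\ge3$, and let $U'$ be the kernel of a nonzero $l\in U^*$. The
restriction map $M_2(U)\to M_2(U')$ is surjective, and its kernel is
$(l\wedge U^*)\cdot M_1(U)$.
\end{lemma}

\begin{proof}
The map is surjective because it is a Schur functor applied to
$U^*\to U'^*$. The Grassmannian $G'$ of $U'$ is the zero locus of $l$,
regarded as a section of $\cs^*$. So we have an exact sequence
\[
0\to\co\to\cs^*\xrightarrow{\ l\wedge\ }\co(1)\to\co_{G'}(1)\to0.
\]
Tensor it with $S^m\cs^*(1)$, which has no higher cohomology. We find that
the kernel of restriction is the image of
$H^0(\cs^*\otimes S^m\cs^*(1))$.

Now $\cs^*\otimes S^m\cs^*(1)=S^{m+1}\cs^*(1)\oplus S^{m-1}\cs^*(2)$, with
the second summand absent if $m=0$. The spaces of sections of the summands
are distinct irreducible representations of $\mathrm{GL}(U)$. The image of
$U^*\otimes M_1(U)$ is a subrepresentation that generates the bundle, so
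it is the whole space of sections.
\end{proof}

\section{The Choice of Secants}\label{secants}

\subsection{Secants Defined by a Point of Order Two}

Let $\tau\in E$ have order two, and let $\pi:E\to T$ be the quotient by
$\tau$. Write $\pi_*\co_E=\co_T\oplus\epsilon$. If $s$ and $u$ are
sections of a line bundle $A$ of degree $n$, then
\[
s(x)u(x+\tau)-s(x+\tau)u(x)
\]
is an anti-invariant section of $\pi^*\Nm A$. In other words, it is a
section of the line bundle $\Nm A\otimes\epsilon$, of degree $n$ on $T$.

Let $\cv$ be the direct image on $J$ of $\Nm\cp\otimes\epsilon$. We have
just defined a map $\bw^2\cu\to\cv$, and its transpose makes $\cv^*$ a
system of forms. Each form $w_{a,a+\tau}$ factors through the map
$\lambda_{a,a+\tau}\to\cv^*$ that is dual to evaluation at $\pi(a)$.

The norm map $J\to\Pic^n(T)$ has degree two, and $\Nm\cp$ has degree zero
on each $\{\pi(a)\}\times J$. So, up to a twist of degree zero, $\cv$ is
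the pullback of the Picard bundle of $T$ by a map of degree two. Thus
$\cv^*$ has rank $n$ and degree $2$.

\begin{lemma}\label{kernel}
Let $h\ge1$, and let $a_1,\dots,a_{n+h}$ be general points of $E$. There
is an exact sequence of vector bundles
\[
0\to\ck\to\bigoplus_{j=1}^{n+h}\lambda_{a_j,a_j+\tau}\to\cv^*\to0,
\]
where $\ck$ has rank $h$ and degree $-2$. If $h\ge2$, every
Harder--Narasimhan slope of $\ck$ is at least $-1$.
\end{lemma}

\begin{proof}
A nonzero section of a line bundle of degree $n$ on $T$ cannot vanish at
$n+1$ points. So the map to $\cv^*$ is surjective on every fibre, and this
gives the rank and degree of $\ck$.

The summands of the middle term have degree zero. They are pairwise
nonisomorphic, because the points $2a_j$ are distinct. Hence every
subsheaf of the middle term has degree at most zero, and those of degree
zero are sums of some of the summands. No summand maps to zero in $\cv^*$,
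so every nonzero subsheaf of $\ck$ has degree at most $-1$. Therefore the
quotient of $\ck$ by any nonzero subbundle has degree at least $-1$. If
$h\ge2$, the slope of $\ck$ itself is also at least $-1$.
\end{proof}

\subsection{The Remaining Secants}

Given $n-2$ further pairs of points $(a'_j,b'_j)$, consider the system of
forms
\[
\overline\cw=\cv^*\oplus\bigoplus_{j=1}^{n-2}\lambda_{a'_jb'_j}.
\]
It has rank $2n-2$ and degree $2$. In particular, the line bundle
$\det\overline\cw\otimes(\det\cu)^2$ has degree zero.

\begin{lemma}\label{nopencil}
If the pairs $(a'_j,b'_j)$ are general, then $\overline\cw$ has no
isotropic pencil.
\end{lemma}

\begin{proof}
Let $\Sigma\subset G$ be the closed set of pencils on which all the forms
of $\cv^*$ vanish. If $\langle s,u\rangle$ lies in $\Sigma$, the function
$u/s$ is invariant under $\tau$. So the pencil is the pullback of a pencil
of some degree $e\ge2$ on $T$, plus a fixed divisor of degree $n-2e$.
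Pencils of degree $e$ on an elliptic curve depend on $2e-3$ parameters.
Hence
\[
\dim\Sigma\le(2e-3)+(n-2e)=n-3.
\]

On any given pencil, the form $w_{ab}$ is nonzero for general $a$ and $b$.
Thus the vanishing of a general $w_{ab}$ lowers the dimension of every
component of a given closed subset of $G$. After $n-2$ such conditions,
nothing is left of $\Sigma$. Since $G$ is proper, the absence of isotropic
pencils is an open condition on the pairs.
\end{proof}

\begin{lemma}\label{star}
Let $n\ge5$ and $m=n-5$. Let $\cq$ be the cokernel of
$\overline\cw\otimes\cm_1\to\cm_2$. If the pairs $(a'_j,b'_j)$ are
general, then $\Hom(\cq,\Theta')=0$ for all but finitely many
$\Theta'\in\Pic^1(J)$.
\end{lemma}

\begin{proof}
We first make a special choice of pairs. Take every $a'_j$ equal to one
point $a$, and take the $b'_j$ distinct from each other and from $a$ and
$a+\tau$. At a general point of $J$, the evaluations at
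$a,a+\tau,b'_1,\dots,b'_{n-2}$ form a basis of the fibre $U^*$ of $\cu^*$.
The image of $\overline\cw$ contains the forms $w_{ab'_j}$, and through
$\cv^*$ it contains $w_{a,a+\tau}$. So at that point it contains
$l\wedge U^*$, where $l$ is evaluation at $a$.

Let $\cu'$ be the kernel of the evaluation $\cu\to\cp_a$. It is the Picard
bundle of $\Pic^{n-1}(E)$, so it is stable of rank $n-1$ and degree $-1$.
By Lemma~\ref{restrict}, a map $\cm_2\to\Theta'$ that factors through
$\cq$ vanishes generically on the kernel of the surjection
\[
\cm_2\to S_{(m+2,2)}\cu'^*.
\]
It then vanishes identically on that kernel. The bundle
$S_{(m+2,2)}\cu'^*$ is semistable of slope $(m+4)/(n-1)=1$. We can
therefore fix a $\Theta'$ to which it has no nonzero map. For the special
pairs and this $\Theta'$ we have $\Hom(\cq,\Theta')=0$.

Now let the pairs vary. The space $\Hom(\cq,\Theta')$ is the subspace of
the fixed vector space $\Hom(\cm_2,\Theta')$ consisting of the maps that
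kill the image of $\overline\cw\otimes\cm_1$. This is a closed condition
on the map and the pairs together. So the subspace is zero for general
pairs. Finally, for fixed pairs, $h^0(\cq^*\otimes\Theta')$ is upper
semicontinuous in $\Theta'$.
\end{proof}

\subsection{Counting Sections}

For $h\ge1$, let $X_{n,h}$ be the secant curve defined by $n+h$ general
pairs of the form $(a_j,a_j+\tau)$ and $n-2$ general pairs $(a'_j,b'_j)$.
Its genus is $2n+h-1$. By Lemma~\ref{kernel}, its system of forms
$\cw=\cw_{X_{n,h}}$ maps onto $\overline\cw$ with kernel $\ck$, compatibly
with the maps to $\bw^2\cu^*$. So for every $m$ there is an exact sequence
\begin{equation}\label{filtration}
0\to\ck\otimes S^m\cu^*\otimes\Theta\to\cb_m(\cw)\otimes\Theta\to
\cb_m(\overline\cw)\otimes\Theta\to0.
\end{equation}

\begin{proposition}\label{first}
Let $n\ge4$, and let $L$ be any secant bundle on $X_{n,h}$ with
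$\deg L_0=2n-1$. Then
\[
\dim Z_n(X_{n,h},L)\le
\begin{cases}
\dfrac3n\dbinom{2n-4}{n-3}&\text{if }h=1,\\[3ex]
(h-1)\dbinom{2n-3}{n}&\text{if }h\ge2.
\end{cases}
\]
\end{proposition}

\begin{proof}
Here $m=n-3$. By Proposition~\ref{inject}, it is enough to count the
sections of the outer terms of \eqref{filtration}. Let
$\nu=\binom{2n-4}{n-3}$ be the rank of $S^m\cu$.

By Lemma~\ref{nopencil} and Proposition~\ref{bott}, the right-hand term is
$S^m\cu$ twisted by a line bundle of degree one. It is semistable of slope
$1-m/n=3/n$, so it has $h^0=3\nu/n$.

The bundle $S^m\cu^*\otimes\Theta$ is semistable of slope $2-3/n$. If
$h=1$, the left-hand term is semistable of slope $-3/n$ and has no
sections. This gives the first bound. If $h\ge2$, its Harder--Narasimhan
slopes are at least $1-3/n>0$, by Lemma~\ref{kernel}. So its $h^0$ equals
its degree, which is $\nu\,(h(2-3/n)-2)$. The sum of the two counts is
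\[
(h-1)\,\frac{2n-3}{n}\,\nu=(h-1)\binom{2n-3}{n}.\qedhere
\]
\end{proof}

\begin{proposition}\label{second}
Let $n\ge5$. Let $X$ be either $X_{n,1}$, which has genus $2n$, or the
curve of genus $2n-1$ obtained from it by deleting one of the $R_j$. Then
$Z_n(X,L)=0$ for every secant bundle $L$ with $\deg L_0=2n-3$, provided
that $L_0$ lies outside a certain finite set.
\end{proposition}

\begin{proof}
Here $m=n-5$. In both cases $\cb_m(\cw_X)$ is contained in $\cb_m(\cw)$,
where $\cw$ is the system of forms of $X_{n,1}$. By
Proposition~\ref{inject}, it suffices to show that the outer terms of
\eqref{filtration} have no sections.

The left-hand term is semistable of slope $-2+m/n+1=-5/n$. By
Lemma~\ref{nopencil} and Proposition~\ref{bott}, the right-hand term is
$\cq^*\otimes\Theta'$. Here $\cq$ is as in Lemma~\ref{star}, and
\[
\Theta'=\Theta\otimes\det\overline\cw\otimes(\det\cu)^2.
\]
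The assignment $L_0\mapsto\Theta'$ is a bijection onto $\Pic^1(J)$, so
Lemma~\ref{star} completes the proof.
\end{proof}

\section{The Resolutions}\label{results}

\subsection{The Linear Strand}

\begin{theorem}\label{strand}
Let $r\ge6$ be even, let $g\ge r+3$, and let $\ell\ge2$. Let $(C,L)$ be a
general projected curve of type $(g,r,\ell)$, or a general curve of genus
$g$ with a general line bundle of degree $g+r$. Then
\[
K_{p,1}(C,L)=0\quad\text{for all }p\ge r/2-1.
\]
If $g\le r+6$, then $K_{r/2-2,1}(C,L)\ne0$.
\end{theorem}

\begin{proof}
Write $r=2k-2$, and take $n=k$ and $h=g-2k+1\ge2$ in
Proposition~\ref{first}. By Corollary~\ref{special},
\[
\dim Z_k(C,L)\le(g-2k)\binom{2k-3}{k}.
\]
So \eqref{critical} gives $b_{k-2,1}=0$, and the vanishing for larger $p$
follows from Proposition~\ref{standard}(4).

For $p=k-3$, the expression in Proposition~\ref{standard}(3) is positive
when $g<2k+4+6/(k-2)$. This holds if $g\le r+6$.
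\end{proof}

\subsection{Natural Resolutions}

\begin{theorem}\label{natural}
Let $g\ge9$ and $\ell\ge2$. Put $r=g-3$ if $g$ is odd, and $r=g-4$ if $g$
is even. Let $(C,L)$ be a general projected curve of type $(g,r,\ell)$, or
a general curve of genus $g$ with a general line bundle of degree $g+r$.
Then $L$ is normally generated and its resolution is natural. Apart from
$b_{0,0}=1$, the only nonzero Betti numbers are
\begin{align*}
b_{p,1}&=p\binom rp\left(\frac{r-p}{p+1}-\frac gr\right)
&&\text{for }1\le p\le r/2-2,\\
b_{p-1,2}&=p\binom rp\left(\frac gr-\frac{r-p}{p+1}\right)
&&\text{for }r/2-1\le p\le r.
\end{align*}
\end{theorem}

\begin{proof}
Write $r=2k-2$ and put $n=k+1$. Then $n\ge5$ and $r+1=2n-3$, and $g$ is
$2n-1$ or $2n$. Proposition~\ref{second} and Corollary~\ref{special} give
$Z_{k+1}(C,L)=0$. By \eqref{critical} and Proposition~\ref{standard}(4),
we have $b_{p-1,2}=0$ for $1\le p\le k-3$. In particular $b_{0,2}=0$, so
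$L$ is normally generated. Theorem~\ref{strand} gives $b_{p,1}=0$ for
$p\ge k-2$. The remaining Betti numbers are now given by parts (1) and (3)
of Proposition~\ref{standard}.
\end{proof}

\subsection{The Paracanonical Case}

In even genus, the Prym--Green conjecture asserts that the two Betti
numbers in the next proposition are zero.

\begin{proposition}\label{pg}
For a general paracanonical curve of even genus $g\ge8$ and any level
$\ell\ge2$,
\[
b_{g/2-2,1}=b_{g/2-3,2}\le\frac6g\binom{g-4}{g/2-3}.
\]
\end{proposition}

\begin{proof}
Put $g=2k$, so that $r=2k-2$. By Proposition~\ref{standard}(2) and
\eqref{critical}, both numbers equal $\dim Z_k$. Apply
Proposition~\ref{first} with $n=k$ and $h=1$, and then
Corollary~\ref{special}.
\end{proof}

\section*{Conclusion}

In every genus $g\ge9$ and every level, a general paracanonical curve has
a natural resolution once it is projected from one general point of the
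curve if $g$ is odd, or from two if $g$ is even.

The Prym--Green conjecture in even genus remains open. In that case the
outer terms of \eqref{filtration} have slopes $-3/n$ and $3/n$. For a
general line bundle of degree $2g-2$, it would be enough to show that the
connecting homomorphism of \eqref{filtration} is an isomorphism for one
choice of $\Theta$. This is a square matrix of size
$\frac3n\binom{2n-4}{n-3}$, and we have not been able to prove that it is
invertible. We also leave open naturality in degree $2g-3$ for even $g$,
and in degree $2g-4$ for odd $g$.

\end{document}
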